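\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cont}{\mathrm{Cont}_0^{\,c}\,(\mathbb{R}^{2n}\times S^1)}

\begin{document}

\title[A short construction of Sandon's metric]
{A short construction of Sandon's bi-invariant metric on the group of contactomorphisms of $\mathbb{R}^{2n}\times S^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Sandon \cite{S10} proved that the group $\Cont$ carries an unbounded integer valued bi-invariant metric, compatible with the Bhupal partial order. We give a short self-contained proof. We read the broken trajectory generating function as the displacement of a composition of circle diffeomorphisms, and deduce from this a single inequality that gives both the triangle inequality and bi-invariance.
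\end{abstract}

\maketitle

\section{Introduction}

In \cite{V} Viterbo attached two minimax values $c^+$ and $c^-$ to every compactly supported Hamiltonian symplectomorphism of $\R^{2n}$, and obtained from them a bi-invariant metric and a partial order. Motivated by the work of Eliashberg and Polterovich \cite{EP}, Bhupal \cite{B} carried the order over to contactomorphisms of $\R^{2n+1}$. Sandon \cite{S11,S10} then discovered that on $\R^{2n}\times S^1$ the integer parts of $c^{\pm}$ are invariant by conjugation, so that the metric survives as well. Her result concerns the group $\Cont$ of time-1 maps of compactly supported contact isotopies of $\big(\R^{2n}\times S^1,\ker(dz-ydx)\big)$, where $n\geq1$ and $S^1=\R/\mathbb{Z}$, and the Bhupal order $\leq_B$, whose definition is recalled in Section \ref{order}.

\begin{thm}[\cite{S10}]\label{main}
There is an unbounded bi-invariant metric $d$ on $\Cont$ that takes integer values and satisfies $d(\phi_1,\phi_2)\leq d(\phi_1,\phi_3)$ whenever $\phi_1\leq_B\phi_2\leq_B\phi_3$.
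\end{thm}

The proof in \cite{S10} (see also the survey \cite{S15}) starts from the existence and uniqueness theorems for generating functions quadratic at infinity, and from the product, duality and non-degeneracy properties of Viterbo's invariants. It then needs two analyses of bifurcation diagrams, one for the triangle inequality and one for invariance by conjugation. Unboundedness comes from a comparison with the symplectic invariants and from Traynor's calculations for the ball \cite{T}. Other bi-invariant metrics on contactomorphism groups were found later \cite{Z,CS,FPR}. The one of Fraser, Polterovich and Rosen \cite{FPR} has a particularly short definition, but it takes orderability as an input, and it is adapted to the order given by non-negative Hamiltonians rather than to $\leq_B$. Arlove \cite{A} computed the metrics of \cite{CS,FPR} on certain elements of $\Cont$, using Sandon's invariant for the lower bounds.\\
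\\
The proof given here rests on one observation. If a contactomorphism is written as a product of $\mathcal{C}^1$-small ones, then it has an explicit generating function of the form $h_N\circ\cdots\circ h_1(z)-z$, where the $h_j$ are lifts to $\R$ of orientation preserving circle diffeomorphisms, depending on parameters. For such lifts and for an integer $k$ we have
\begin{equation}\label{circle}
h\leq\id+k\quad\Longrightarrow\quad h_+\circ h\circ h_-\leq h_+\circ h_-+k .
\end{equation}
A cup product turns (\ref{circle}) into an inequality between minimax values (Lemma \ref{insertion}), of which the triangle inequality and invariance by conjugation are two special cases. Non-degeneracy and unboundedness then reduce to contactomorphisms that have a generating function without fiber variables. In this way we construct the metric using only calculus and singular cohomology, with no bifurcation argument and no appeal to the existence and uniqueness theorems. The uniqueness theorem appears only because it is part of the definition of $\leq_B$.\\
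\\
Most of the tools are classical. The explicit generating function is a version of the broken trajectory formula of Chaperon \cite{Ch} and Bhupal \cite[Section 6]{B}; see also \cite{CC}, where such a formula is used to compare minimax solutions of Hamilton--Jacobi equations. The use of cup products for triangle inequalities goes back to Viterbo \cite{V}. That the integers are special because the time-1 Reeb flow is central is the point of view of \cite{FPR}. Commutators are a standard device in the study of bi-invariant metrics \cite{BIP}, and our examples for unboundedness are of the same kind as those in \cite{A}. What appears to be new is the use of (\ref{circle}) at the level of generating functions, and the resulting proof of Theorem \ref{main}.\\
\\
Section \ref{prel} contains the explicit generating functions and Section \ref{inv} the main inequality. The metric is constructed in Section \ref{metric}, compared with $\leq_B$ in Section \ref{order}, and shown to be unbounded in Section \ref{unb}.

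\section{Preliminaries on generating functions}\label{prel}

We write $M=\R^{2n}\times S^1$ and $G=\Cont$. Each $\phi\in G$ is identified with its lift to $\R^{2n+1}$ that is the identity for large $(x,y)$. Let $\phi(x,y,z)=(X,Y,Z)$ and $\phi^{\ast}(dz-ydx)=e^g(dz-ydx)$. As in \cite{B,S10}, we associate to $\phi$ the Legendrian submanifold
$$
\Gamma_{\phi}=\big\{\,\big(\,x,Y,z\;;\;Y-e^gy,\;x-X,\;e^g-1\;;\;Z-z-Y\cdot(X-x)\,\big)\,\big\}\subset J^1M .
$$
A function $F$ on the total space of a trivial vector bundle over $M$ is a \textit{generating function} for $\Gamma_{\phi}$ if $0$ is a regular value of its fiber derivative and the fiber critical points parametrize $\Gamma_{\phi}$ via $(q,\partial_qF,F)$, where $q\in M$ is the base point. We denote by $\nabla F$ the gradient of $F$ along the fibers.\\
\\
We call $\phi$ \textit{graphical} if $(x,y,z)\mapsto(x,Y,z)$ is a diffeomorphism of $\R^{2n+1}$. In this case the formula $f(x,Y,z)=Z-z-Y\cdot(X-x)$ defines a compactly supported function on $M$, which we call \textit{the function of} $\phi$. Differentiating it and using $dZ-YdX=e^g(dz-ydx)$ we see that $\Gamma_{\phi}$ is the 1-jet of $f$, that is
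\begin{equation}\label{small}
X=x-\partial_yf,\qquad y=\frac{Y-\partial_xf}{1+\partial_zf},\qquad Z=z+Y\cdot(X-x)+f,\qquad e^g=1+\partial_zf .
\end{equation}
Here $f$ and its derivatives are evaluated at $(x,Y,z)$, and $\partial_y$ is the derivative in the second variable. In particular $1+\partial_zf>0$.

A \textit{word} is a non-empty sequence $w=(\phi_1,\dots,\phi_N)$ of graphical elements of $G$, and its \textit{product} is $\phi_N\circ\cdots\circ\phi_1$. Elements of $G$ that are $\mathcal{C}^1$-close to the identity are graphical. Hence, by subdividing an isotopy, every element of $G$ is the product of a word.\\
\\
Fix a word $w$, and let $f_j$ be the function of $\phi_j$. Let $E_w=(\R^{2n})^N\times S^1$, with coordinates $(x_1,y_1,\dots,x_N,y_N,z)$, and set $x_{N+1}=x_1$. A point of $E_w$ determines the maps
$$
h_j:\R\rightarrow\R,\qquad h_j(s)=s+y_j\cdot(x_{j+1}-x_j)+f_j(x_j,y_j,s).
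$$
They commute with integer translations, and their derivatives $1+\partial_zf_j$ lie between two positive constants that do not depend on the point. Put $z_1=z$ and $z_{j+1}=h_j(z_j)$, and define two functions on $E_w$ by
$$
F_w=h_N\circ\cdots\circ h_1(z)-z,\qquad\qquad A_w=\sum_{j=1}^Ny_j\cdot(x_{j+1}-x_j).
$$
The difference $F_w-A_w=\sum_jf_j(x_j,y_j,z_j)$ is bounded. We regard $E_w$ as a vector bundle over $M$, with base point $q=(x_1,y_N,z)$ and fiber coordinates $\xi_j=x_{j+1}-x_j$ and $\eta_j=y_j-y_N$ for $j<N$. Thus $E_w=M\times\R^m\times\R^m$ with $m=n(N-1)$, and $A_w=\xi\cdot\eta$ is a non-degenerate quadratic form of index $m$. We drop the subscript $w$ when only one word is involved.

\begin{lemma}\label{gen}
If $\phi$ is the product of $w$ then $F_w$ is a generating function for $\Gamma_{\phi}$.
\end{lemma}

\begin{proof}
All the $f_j$ and their derivatives are evaluated at $(x_j,y_j,z_j)$. Let $\lambda_j=\prod_{i>j}(1+\partial_zf_i)$ for $0\leq j\leq N$. By the chain rule, the derivatives of $F$ along the fibers are
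\begin{equation}\label{der}
\frac{\partial F}{\partial y_j}=\lambda_j\,(x_{j+1}-x_j+\partial_yf_j),\qquad
\frac{\partial F}{\partial x_{j+1}}=\lambda_j\,y_j-\lambda_{j+1}\,(y_{j+1}-\partial_xf_{j+1})\qquad(1\leq j<N).
\end{equation}
Set $\hat y_j=(y_j-\partial_xf_j)/(1+\partial_zf_j)$ and $p_j=(x_j,\hat y_j,z_j)$. The expressions (\ref{der}) are $\lambda_j$ times the left hand sides of the equations
$$
x_{j+1}-(x_j-\partial_yf_j)=0,\qquad y_j-\hat y_{j+1}=0\qquad(1\leq j<N),
$$
which by (\ref{small}) say that $p_{j+1}=\phi_j(p_j)$. Since the $\phi_j$ are graphical, $(z,x_1,\hat y_1,\dots,x_N,\hat y_N)$ is a global system of coordinates on $E$, and the equations express $(x_{j+1},\hat y_{j+1})$ as a function of the preceding coordinates. So the fiber critical set is cut out transversally, and is parametrized by $p_1=(x,y,z)\in M$.

At a fiber critical point write $\phi(p_1)=\phi_N(p_N)=(X,Y,Z)$. By (\ref{small}) we have $X=x_N-\partial_yf_N$, $Y=y_N$, $Z=z_{N+1}+Y\cdot(X-x)$ and $e^g=\lambda_0$. Hence $q=(x,Y,z)$, $F=Z-z-Y\cdot(X-x)$ and
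$$
\frac{\partial F}{\partial x_1}=y_N-\lambda_0\,\hat y_1=Y-e^gy,\qquad
\frac{\partial F}{\partial y_N}=x_1-x_N+\partial_yf_N=x-X,\qquad
\frac{\partial F}{\partial z}=e^g-1.\qedhere
$$
\end{proof}

The behavior of $F_w$ at infinity is taken care of by Moser's method.

\begin{lemma}\label{moser}
There is a fiber preserving diffeomorphism $\Phi$ of $E_w$ such that $S_w:=F_w\circ\Phi$ is equal to $A_w$ outside a compact set.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ define $F^t$ in the same way as $F$, with $tf_j$ in place of $f_j$. Then $F^0=A$, $F^1=F$, and (\ref{der}) holds for $F^t$ with $tf_j$ in place of $f_j$. The corresponding $\lambda_j$ lie between two positive constants. Choose a closed ball in $\R^{2n}$ over which all the $f_j$ are supported, and let $P\subset E$ be the set where at least one $(x_j,y_j)$ belongs to this ball. The function $\partial_tF^t=\sum_j\lambda_jf_j$ is bounded and vanishes outside $P$.

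By (\ref{der}), where $|\nabla F^t|\leq1$ all the differences $x_{j+1}-x_j$ and $\lambda_jy_j-\lambda_{j+1}y_{j+1}$, $j<N$, are bounded by a constant. There, a bound on one $(x_j,y_j)$ gives a bound on all of them. So the points of $P$ at which $|\nabla F^t|\leq1$ for some $t$ form a bounded set. Let $\chi:E\rightarrow[0,1]$ be compactly supported and equal to $1$ near the closure of this set. The vector field
$$
-(1-\chi)\,\partial_tF^t\;\frac{\nabla F^t}{|\nabla F^t|^2},
$$
understood to be zero where $(1-\chi)\,\partial_tF^t$ vanishes, is smooth, bounded and tangent to the fibers. Its flow $\Phi_t$ thus exists for $t\in[0,1]$ and moves points by a bounded distance. The derivative $\frac{d}{dt}(F^t\circ\Phi_t)=(\chi\,\partial_tF^t)\circ\Phi_t$ then vanishes outside a compact set, and we can take $\Phi=\Phi_1$.
\end{proof}

\section{The invariant $c$ of a word}\label{inv}

Homology and cohomology are singular, with coefficients in a fixed field. Consider
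$$
\Lambda_w=\{x_1=\cdots=x_N\}=\{\xi=0\}\subset E_w
$$
and its Thom class $\theta_w\in H^m(E,E\smallsetminus\Lambda)$. For $b\geq0$ the inclusion of $\{A>b\}=\{\xi\cdot\eta>b\}$ into $E\smallsetminus\Lambda$ is a homotopy equivalence. So $H^m(E,\{A>b\})$ has dimension one, and is spanned by the image of $\theta$.

Let $K\subset E$ be a closed set on which $A$ is bounded above. We say that $K$ is \textit{essential} if some class in $H^m(E,E\smallsetminus K)$ has the same image as $\theta$ in $H^m(E,\{A>b\})$ for large $b$. For example $\Lambda$ is essential, and the property passes from a set to any larger one. We define
$$
c(w)=\inf\,\{\,a\in\R\;|\;\{F_w\leq a\}\text{ is essential}\,\}.
$$
Since $F$ is bounded on $\Lambda$, we have $c(w)<\infty$. Since $F-A$ is bounded, the superlevel sets of $F$ and $A$ are interleaved, and so $\{F\leq a\}$ is essential if and only if
\begin{equation}\label{ess}
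H^m(E,\{F>a\})\longrightarrow H^m(E,\{F>b\})\quad\text{is non-zero for all }b>a .
\end{equation}
The same applies to $S=S_w$. Condition (\ref{ess}) is invariant by diffeomorphisms of $E$, hence $c(w)$ can be computed with $S$ in place of $F$.

\begin{lemma}\label{values}
For every word $w$ we have $c(w)\geq0$. If the product of $w$ is graphical, with function $f$, then $c(w)=\max f$.
\end{lemma}

\begin{proof}
Suppose that all the critical values of $S$ on some fiber $E_q$ are bigger than $a$. Since $S=A$ outside a compact set, the gradient flow shows that $(E_q,E_q\cap\{S>a\})$ has zero cohomology. On the other hand, the image of $\theta$ in $H^m(E_q,E_q\cap\{A>b\})$ is not zero for $b\geq0$. So $\{S\leq a\}$ is not essential. Taking a fiber on which $S=A$ we get $c(w)\geq0$.

In the graphical case $f(q)$ is the only critical value of $S$ on $E_q$, by Lemma \ref{gen}, and we get $c(w)\geq\max f$. Let now $a>\max f$. Then $a>0$ and $\{S\geq a\}$ contains no fiber critical points, so $|\nabla S|$ is bounded away from zero on this set. The flow of $\nabla S/|\nabla S|^2$ shows that $\{S>b\}\subset\{S>a\}$ is a homotopy equivalence for all $b>a$. As $\{S\leq b\}$ is essential for large $b$, so is $\{S\leq a\}$.
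\end{proof}

We come to the main step of the proof.

\begin{lemma}\label{insertion}
Let $w$ be obtained by inserting a word $v$ at any place in a word $u$, possibly at the beginning or at the end. If $k$ is an integer and $c(v)\leq k$, then $c(w)\leq c(u)+k$.
\end{lemma}

\begin{proof}
Write $w=(\phi_1,\dots,\phi_N)$ and $v=(\phi_i,\dots,\phi_{j-1})$. Let $\pi_u:E_w\rightarrow E_u$ forget the pairs $(x_l,y_l)$ with $i\leq l<j$. Let $\pi_v:E_w\rightarrow E_v$ keep only these pairs, and take $z_i$ as the circle coordinate. Set
$$
h_-=h_{i-1}\circ\cdots\circ h_1,\qquad h=h_{j-1}\circ\cdots\circ h_i,\qquad h_+=h_N\circ\cdots\circ h_j,
$$
so that $z_i=h_-(z)$. On $D=\{x_i=x_j\}\subset E_w$ the closed polygon with vertices $x_1,\dots,x_N$ splits into two closed polygons, one for $u$ and one for $v$. Therefore on $D$ we have $A_w=A_u\circ\pi_u+A_v\circ\pi_v$ and
$$
F_w=h_+\circ h\circ h_-(z)-z,\qquad F_u\circ\pi_u=h_+\circ h_-(z)-z,\qquad F_v\circ\pi_v=h(z_i)-z_i .
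$$
Take $a>c(u)$ and $\varepsilon>0$. The sets $K_u=\{F_u\leq a\}$ and $K_v=\{F_v\leq k+\varepsilon\}$ are essential. Let
$$
K=D\cap\pi_u^{-1}(K_u)\cap\pi_v^{-1}(K_v).
$$
The map $h_+$ is increasing, commutes with the translation by $k$, and has derivative bounded by a constant $C$ that depends only on $w$. So on $K$ we have
$$
F_w\leq h_+(z_i+k+\varepsilon)-z\leq h_+(z_i)-z+k+C\varepsilon\leq a+k+C\varepsilon .
$$
Since $a>c(u)$ and $\varepsilon>0$ are arbitrary, it remains to show that $K$ is essential.

Let $\kappa_u$ and $\kappa_v$ be classes showing that $K_u$ and $K_v$ are essential, and let $\delta\in H^n(E_w,E_w\smallsetminus D)$ be the Thom class of $D$. The set $\Lambda_w$ is the transverse intersection of $D$, $\pi_u^{-1}(\Lambda_u)$ and $\pi_v^{-1}(\Lambda_v)$, all three being given by linear equations in $x_1,\dots,x_N$. Hence $\delta\smile\pi_u^{\ast}\theta_u\smile\pi_v^{\ast}\theta_v=\pm\theta_w$. It follows that, for large $b$, the class
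$$
\delta\smile\pi_u^{\ast}\kappa_u\smile\pi_v^{\ast}\kappa_v\in H^m(E_w,E_w\smallsetminus K)
$$
has the same image as $\pm\theta_w$ in the cohomology of $E_w$ relative to
$$
(E_w\smallsetminus D)\,\cup\,\{A_u\circ\pi_u>b\}\,\cup\,\{A_v\circ\pi_v>b\}.
$$
This set contains $\{A_w>2b\}$, so $K$ is essential.
\end{proof}

\section{The bi-invariant metric $d$}\label{metric}

For $\phi\in G$ we define the non-negative integers
$$
\ell(\phi)=\min\,\{\,\lceil c(w)\rceil\;|\;w\text{ is a word with product }\phi\,\},\qquad\nu(\phi)=\ell(\phi)+\ell(\phi^{-1}),
$$
where $\lceil\cdot\rceil$ denotes rounding up, and we set $d(\phi,\psi)=\nu(\phi\psi^{-1})$.

\begin{lemma}\label{ell}
For $\phi$ and $\psi$ in $G$ the following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\ell(\id)=0$ and $\ell(\phi\psi)\leq\ell(\phi)+\ell(\psi)$.
\item $\ell(\psi\phi\psi^{-1})=\ell(\phi)$.
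\item If $\phi$ and $\phi^{-1}$ are graphical and $f$ is the function of $\phi$, then $\nu(\phi)\geq\max|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{values}, $c$ vanishes on every word with product $\id$. Let $v$ be a word for $\phi$ with $c(v)\leq\ell(\phi)$. To get (i), apply Lemma \ref{insertion} with $v$ placed at the end of a word for $\psi$ that realizes $\ell(\psi)$. To get (ii), apply it with $v$ placed between a word for $\psi^{-1}$ and a word for $\psi$. In this case $u$ has product $\id$, so $\ell(\psi\phi\psi^{-1})\leq\ell(\phi)$, and equality follows by symmetry.

For (iii), let $(x,y,z)$ be a minimum point of $f$. By (\ref{small}), $\phi$ sends it to $(x,y,z+\min f)$. So the function of $\phi^{-1}$ takes the value $-\min f$ at the latter point. Lemma \ref{values} now gives $\nu(\phi)\geq\max f-\min f\geq\max|f|$.
\end{proof}

\begin{prop}\label{metric_c}
The function $d$ is an integer valued bi-invariant metric on $G$.
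\end{prop}

\begin{proof}
By Lemma \ref{ell}(i)--(ii), $\nu$ vanishes at the identity and is subadditive and invariant by conjugation. By definition it is non-negative and invariant by inversion. So $d$ is a bi-invariant pseudo-metric, and we only have to show that $\nu(\phi)>0$ if $\phi\neq\id$.

Choose $p\in M$ with $\phi(p)\neq p$, and a contact flow $\psi_t$ that is compactly supported in $M\smallsetminus\{\phi(p)\}$ and whose vector field does not vanish at $p$. For small $t>0$ we have $\phi\psi_t(p)\neq\phi(p)=\psi_t\phi(p)$, so the commutator $\gamma_t=\phi\,\psi_t\,\phi^{-1}\psi_t^{-1}$ is not the identity. For small $t$ both $\gamma_t$ and $\gamma_t^{-1}$ are $\mathcal{C}^1$-close to the identity, hence graphical, and by (\ref{small}) the function of $\gamma_t$ is not zero. By Lemma \ref{ell}(iii) we conclude that
$$
0<\nu(\gamma_t)\leq\nu(\phi)+\nu(\psi_t\,\phi^{-1}\psi_t^{-1})=2\,\nu(\phi).\qedhere
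$$
\end{proof}

\section{Compatibility with the Bhupal partial order}\label{order}

We first recall the definition of $\leq_B$ from \cite{B,S10}. Let $B=S^{2n}\times S^1$, and extend $\Gamma_{\phi}$ by the 0-section to a Legendrian submanifold of $J^1B$. Let $S:\bar E\rightarrow\R$ be a generating function for it that is quadratic at infinity, for instance one that equals a non-degenerate quadratic form in the fiber variables outside a compact set. For large $b$, the Thom isomorphism sends the orientation class of $B$ to a class $\mu\in H^{\ast}(\bar E,\{S\leq-b\})$, and one sets
$$
c^+(\phi)=\inf\,\big\{\,a\;|\;\mu\text{ has non-zero image in }H^{\ast}(\{S\leq a\},\{S\leq-b\})\,\big\}.
$$
This number does not depend on $S$ because, by the theorem of Viterbo and Th\'eret \cite{V,Th,Th2}, $S$ is unique up to stabilization and fiber preserving diffeomorphism. By definition, $\phi\leq_B\psi$ means that $c^+(\phi\psi^{-1})=0$.

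\begin{lemma}\label{same}
If $\phi$ is the product of $w$ then $c^+(\phi)=c(w)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{gen} and \ref{moser}, $S=S_w$ extends by $A$ to a generating function quadratic at infinity on $\bar E=B\times\R^{2m}$, which we use to compute $c^+(\phi)$. For large $b$ the class $\mu$ spans $H^r(\bar E,\{S\leq-b\})$, where $r=2n+1+m=\dim\bar E-m$. For a regular value $a$ with $-b<a\leq b$, Lefschetz duality for the cobordism $\{-b\leq S\leq a\}$ gives\footnote{Outside a compact set the gradient flow of $A$ makes this cobordism a product. It can thus be cut down to a compact cobordism that is a product along its side boundary, without changing the groups involved.}
$$
H^r(\{S\leq a\},\{S\leq-b\})\cong H_m(\{S\geq-b\},\{S\geq a\})\cong H_m(\bar E,\{S>a\}).
$$
Restriction from the level $b$ to the level $a$ on the left corresponds to the map induced by inclusion on the right. Since we work over a field, it follows that $\mu$ has non-zero image at the level $a$ if and only if
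$$
H^m(\bar E,\{S>a\})\longrightarrow H^m(\bar E,\{S>b\})
$$
is non-zero. This is condition (\ref{ess}) for $S$, with $\bar E$ in place of $E$. As regular values are dense, it suffices to see that the restriction $H^m(\bar E,\{S>a\})\rightarrow H^m(E,\{S>a\})$ is an isomorphism for every $a\in\R$.

Let $U\subset B$ be the product of $S^1$ with an open disc around $\infty\in S^{2n}$, so small that $S=A$ over $U$. The pair $(\R^{2m},\{A>a\})$ has no cohomology in degrees other than $m$, and both $U$ and $U\cap M$ are connected. So the products of this pair with $U$ and with $U\cap M$ have no cohomology in degrees below $m$, and restriction from the first to the second is an isomorphism in degree $m$. The claim follows from the Mayer--Vietoris sequence for $B=M\cup U$.
\end{proof}

Thus $\ell=\lceil c^+\rceil$, and $\phi\leq_B\psi$ if and only if $\ell(\phi\psi^{-1})=0$. In particular, Lemma \ref{ell} and Proposition \ref{metric_c} show again that $\leq_B$ is a bi-invariant partial order.

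\begin{prop}\label{compatible}
If $\phi_1\leq_B\phi_2\leq_B\phi_3$ then $d(\phi_1,\phi_2)\leq d(\phi_1,\phi_3)$.
\end{prop}

\begin{proof}
We argue as in \cite{S10}. Since $\ell(\phi_1\phi_2^{-1})=\ell(\phi_2\phi_3^{-1})=0$, Lemma \ref{ell}(i) gives
$$
d(\phi_1,\phi_2)=\ell(\phi_2\phi_1^{-1})\leq\ell(\phi_2\phi_3^{-1})+\ell(\phi_3\phi_1^{-1})=\ell(\phi_3\phi_1^{-1})\leq d(\phi_1,\phi_3).\qedhere
$$
\end{proof}

\begin{rmk}
Although we do not need this, $d$ is exactly Sandon's metric $\lceil c^+(\phi\psi^{-1})\rceil-\lfloor c^-(\phi\psi^{-1})\rfloor$, because $\lfloor c^-(\phi)\rfloor=-\lceil c^+(\phi^{-1})\rceil$ by \cite[Lemma 3.2]{S10}.
\end{rmk}

\section{Unboundedness of the metric}\label{unb}

Take a non-zero compactly supported contact Hamiltonian on $M$ that does not depend on $z$. Let $\phi\neq\id$ be its flow at a time so small that $\phi$ and $\phi^{-1}$ are graphical. Since $\phi$ commutes with all translations in the $z$-direction, its function $f\neq0$ depends only on $(x,Y)$.

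For $R>0$, conjugate the flow by the contactomorphism $(x,y,z)\mapsto(Rx,Ry,R^2z)$ of $\R^{2n+1}$. The new flow still commutes with all translations in the $z$-direction, so the conjugate $\phi_R$ of $\phi$ belongs to $G$. Both $\phi_R$ and $\phi_R^{-1}$ are graphical, and the function of $\phi_R$ is $R^2f(x/R,Y/R)$. By Lemma \ref{ell}(iii),
$$
d(\phi_R,\id)\geq R^2\max|f| ,
$$
which tends to infinity with $R$. Together with Propositions \ref{metric_c} and \ref{compatible}, this proves Theorem \ref{main}.

\end{document}
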